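\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\csr}{C^{*}_{r}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\go}{G^{(0)}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\newcommand{\suppo}{\supp^{\circ}}

\begin{document}

\title[Class sums and Cartan subalgebras]{Class sums and Cartan
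subalgebras in twisted groupoid \cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a twist over a locally compact, Hausdorff, \'etale
groupoid~$G$. A theorem of Duwenig, Williams, and Zimmerman determines
the open subgroupoids $S$ for which $\csr(S;\E_S)$ is a Cartan
subalgebra of $\csr(G;\E)$ that is normalized by the functions
supported on bisections. We give a short proof of the full theorem. The
main technical construction of the original argument is replaced by a
single finite sum $\sum_k b_k^*fb_k$, a local version of the class sum
in a group algebra.
\end{abstract}

\maketitle

\section{Introduction}

A Cartan subalgebra provides coordinates for the operator algebra that
contains it. Feldman and Moore \cite{FM} made this precise for von
Neumann algebras. For \cs-algebras it was done by Kumjian \cite{Kum} and
Renault \cite{Ren}: the coordinates consist of a twist $\E$ over an
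effective \'etale groupoid $G$, and the Cartan subalgebra is
$C_0(\go)\subset\csr(G;\E)$.

When $G$ is not effective, $C_0(\go)$ is too small to be maximal
abelian, and it is natural to replace $\go$ by a larger open
subgroupoid~$S$. The interior of the isotropy was treated, without a
twist, in \cite{BNRSW}. Sufficient conditions for more general $S$, in
the presence of a continuous $2$-cocycle, were given in \cite{DGNRW}.
Duwenig, Williams, and Zimmerman \cite{DWZ} then found necessary and
sufficient conditions for arbitrary twists, and their result underlies
the study of \cs-diagonals in \cite{Duw}.

The purpose of this note is to give a simpler proof of their main
result, \cite[Theorem~3.3]{DWZ}. It is stated in full as
Theorem~\ref{thm:main}, and it contains the following equivalence.

\begin{thmx}[Duwenig--Williams--Zimmerman]
Let $G$ be a locally compact, Hausdorff, \'etale groupoid with isotropy
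bundle $G'$, and let $\pi\colon\E\to G$ be a twist. For an open
subgroupoid $S$ of $G$, these two conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\csr(S;\E_S)$ is Cartan in $\csr(G;\E)$ and is normalized by each
$h\in C_c(G;\E)$ whose open support lies over a bisection.
\item $S$ is closed, normal, and maximal among the open subgroupoids of
$G'$ with abelian twist, and no non-empty open subset of $\E$ consists of
isotropy elements $e$ with
\[
1<|\{\sigma\inv e\sigma:\sigma\in\E_S\}|
 =|\{t\inv\pi(e)t:t\in S\}|<\infty .
\]
\end{enumerate}
\end{thmx}

The difficult step is to turn an open set of finite conjugacy classes
into an element that commutes with $\csr(S;\E_S)$. In
\cite[Lemma~3.21]{DWZ}, the conjugates are arranged into disjoint
bisections, the twist is trivialized locally, and a compatible family of
equivariant homeomorphisms is built, along which a function can then be
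copied. We let the multiplication of the algebra do this work. The
element we use is
\[
h=b_1^*fb_1+\dots+b_n^*fb_n ,
\]
where $f$ and the $b_k$ are supported over bisections
(Lemma~\ref{lem:sum}). It is continuous, equivariant, and compactly
supported because $C_c(G;\E)$ is a $*$-algebra, so all that remains is to
evaluate it on one isotropy group at a time. This leads to a statement
about the relative commutant (Proposition~\ref{prop:comm}) in which $S$
need not be abelian, closed, or normal, and the theorem follows from it
by one cycle of implications. Baire's theorem, which enters both
directions of the maximality argument in \cite{DWZ}, is used only once.

Class sums are a classical tool for discrete groups; see \cite{Kle} and
\cite{BO} for the twisted and the relative versions of the conjugacy
class condition. The idea of combining lower semicontinuity of the class
size with Baire's theorem is taken from \cite{DWZ}. The arguments for the
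conditional expectation and for normalizers are also known, and we credit
them where they occur. They are included so that the proof uses no result
of \cite{DWZ}. Apart from textbook material, we quote only the two basic
facts in Proposition~\ref{prop:basic}.

Section~\ref{sec:twists} collects the formulas we need, and
Section~\ref{sec:main} contains the proof. In Section~\ref{sec:cor} we
record a corollary and show by example that the theorem contains Baire's
theorem. Section~\ref{sec:q} poses a question.

\section*{Notation and Conventions}

Groupoids are locally compact and Hausdorff, but need not be second
countable. We put $G_u=s\inv(u)$, $G^u=r\inv(u)$, $G(u)=G_u\cap G^u$, and
$G'=\bigcup_uG(u)$. An \emph{abelian} groupoid is a bundle of abelian
groups, and a subgroupoid $S\subset G'$ is \emph{normal} if $gS=Sg$ for
every $g\in G$. A \emph{bisection} is a subset on which $r$ and $s$ are
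injective. In an \'etale groupoid, $\go$ is clopen, the open bisections
form a basis, and products and inverses preserve both open sets and
bisections.

We write $\suppo(f)=\{x:f(x)\neq0\}$, and $\supp(f)$ for the closure of
this set. The relative commutant of a \cs-subalgebra $B\subset A$ is
denoted by $B^c$. Thus $B$ is maximal abelian exactly when $B^c=B$.

\section{Twists and their \cs-Algebras}\label{sec:twists}

Let $G$ be \'etale. A \emph{twist} over $G$ is a central extension
\[
\go\times\T\overset{\iota}{\longrightarrow}\E
\overset{\pi}{\longrightarrow}G
\]
of topological groupoids with common unit space $\go$, in which $\iota$
is a homeomorphism onto $\pi\inv(\go)$ and $\pi$ is a continuous open
surjection. The fibres of $\pi$ are the orbits of the free action
$z\cdot e=\iota(r(e),z)e=e\,\iota(s(e),z)$ of $\T$. For $Y\subset G$ we
put $\E_Y=\pi\inv(Y)$.

The functions $f\in C_c(\E)$ with $f(z\cdot e)=zf(e)$ form a $*$-algebra
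$C_c(G;\E)$ under
\begin{equation}\label{eq:ops}
(f_1f_2)(x)=\sum_{\pi(e)\in G^{r(x)}}f_1(e)f_2(e\inv x),
\qquad f^*(x)=\overline{f(x\inv)} .
\end{equation}
In such sums one lift $e$ is chosen for each element of the index set,
and the choice does not matter. For $u\in\go$, let $\ell^2(G_u;\E_u)$ be
the Hilbert space of equivariant functions on $\E_u$ whose modulus is
square summable over $G_u$. It carries the regular representation
\begin{equation}\label{eq:reg}
(\theta_u(f)\xi)(x)=\sum_{\pi(y)\in G_u}f(xy\inv)\xi(y),
\end{equation}
and $\csr(G;\E)$ is the completion of $C_c(G;\E)$ in the norm
$\sup_u\|\theta_u(f)\|$.

\begin{prop}[{\cite[Proposition~2.8 and Lemma~2.7]{BFPR}}]
\label{prop:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The inclusion $C_c(G;\E)\subset C_0(\E)$ extends to an injective,
contractive linear map $j_G\colon\csr(G;\E)\to C_0(\E)$. The functions
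$j_G(a)$ are equivariant, and products and adjoints in $\csr(G;\E)$ are
given by~\eqref{eq:ops}.
\item For an open subgroupoid $S$ of $G$, the groupoid $\E_S$ is a twist
over $S$, and extension by zero induces an injective $*$-homomorphism
$i\colon\csr(S;\E_S)\to\csr(G;\E)$.
\end{enumerate}
\end{prop}

From now on we write $a(e)$ for $j_G(a)(e)$, and we put
\[
[a]=\pi(\suppo(j_G(a))).
\]
This is an open subset of $G$, and $a(e)\neq0$ if and only if
$\pi(e)\in[a]$. Since evaluation at a point is continuous, $[b]\subset S$
for all $b\in i(\csr(S;\E_S))$. From \eqref{eq:ops} we read off
\begin{equation}\label{eq:supp}
[a_1a_2]\subset[a_1][a_2],\qquad [a^*]=[a]\inv,\qquad
(a^*a)(u)=\sum_{\pi(e)\in G_u}|a(e)|^2 .
\end{equation}
We identify $\phi\in C_c(\go)$ with the element of $C_c(G;\E)$ that equals
$z\phi(u)$ at $\iota(u,z)$ and vanishes elsewhere. Then
\begin{equation}\label{eq:diag}
(\phi a)(e)=\phi(r(e))a(e),\qquad (a\phi)(e)=a(e)\phi(s(e)).
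\end{equation}

Call $m\in\csr(G;\E)$ a \emph{monomial} if $[m]$ is a bisection. By
\eqref{eq:supp}, products and adjoints of monomials are monomials. If $m$
is a monomial and $m(e)\neq0$, then only one term of \eqref{eq:ops}
contributes to each of
\begin{equation}\label{eq:mono}
(ma)(ex)=m(e)a(x),\qquad (am)(ye)=a(y)m(e).
\end{equation}
In particular,
\begin{equation}\label{eq:conj}
(mam^*)(exe\inv)=|m(e)|^2a(x)\qquad\text{for }x\in\E(s(e)).
\end{equation}

\begin{lemma}\label{lem:bump}
For open $Y\subset G$, let
$C_c(Y;\E_Y)=\{f\in C_c(G;\E):\supp(f)\subset\E_Y\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $e\in\E_Y$ there is a monomial $f\in C_c(Y;\E_Y)$ with
$f(e)=1$ and with $|f|=1$ over a neighborhood of $\pi(e)$.
\item $C_c(Y;\E_Y)$ is spanned by the monomials it contains.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Tietze's theorem there is $f_0\in C_c(\E)$ with $f_0(z\cdot e)=z$
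for $z\in\T$. Then $f_1(x)=\int_\T\bar zf_0(z\cdot x)\,dz$ defines an
element of $C_c(G;\E)$ with $f_1(e)=1$. Choose an open bisection $V$ with
$\pi(e)\in V\subset Y\cap[f_1]$, and $q\in C_c(V)$ equal to $1$ near
$\pi(e)$. Let $f$ be $(q\circ\pi)f_1/|f_1|$ on $\E_V$ and zero elsewhere.

(b) Given $f$, use a finite partition of unity on the compact set
$\pi(\supp(f))$ that is subordinate to open bisections.
\end{proof}

\begin{definition}[{cf.\ \cite[Definition~5.1]{Ren}}]
A \cs-subalgebra $B\subset A$ is \emph{Cartan} if it is maximal abelian,
it is the range of a faithful conditional expectation on $A$, and
$N(B)=\{m\in A:mBm^*\cup m^*Bm\subset B\}$ generates $A$ as a
\cs-algebra.
\end{definition}

Renault also asks that $B$ contain an approximate identity for $A$. This
makes no difference here, since our Cartan subalgebras will contain
$C_0(\go)$.

\section{The Main Theorem}\label{sec:main}

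\begin{definition}[{\cite[Definition~3.1]{DWZ}}]
Let $S$ be an open subgroupoid of $G$. For $e\in\E(u)$ and $g\in G(u)$,
put
\[
\Ad_S(e)=\{\sigma\inv e\sigma:\sigma\in\E_S\cap\E(u)\},\qquad
\Ad_S(g)=\{t\inv gt:t\in S\cap G(u)\}.
\]
For $e\in\E'$, let $\Omega_S(e)$ be the common cardinality of $\Ad_S(e)$
and $\Ad_S(\pi(e))$ if these cardinalities are finite and equal. In all
other cases let $\Omega_S(e)=\infty$. We abbreviate
$Z_S=\Omega_S\inv(\{1\})$.
\end{definition}

\begin{thm}[{\cite[Theorem~3.3]{DWZ}}]\label{thm:main}
Let $G$ be a locally compact, Hausdorff, \'etale groupoid, $\E$ a twist
over $G$, and $S$ an open subgroupoid of $G$. Put $A=\csr(G;\E)$ and
$B=i(\csr(S;\E_S))$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B$ is Cartan in $A$, and every monomial in $C_c(G;\E)$ belongs to
$N(B)$.
\item $B$ is Cartan in $A$, and the monomials of $A$ that belong to $N(B)$
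generate~$A$.
\item $S$ is closed and normal in $G$ and satisfies
\begin{gather}
\go\subset S\quad\text{and}\quad\Int_\E(Z_S)=\E_S,
\tag{\textsf{max}}\label{eq:max}\\
\Int_\E\bigl(\Omega_S\inv(\Z_{>1})\bigr)=\emptyset .
\tag{\textsf{ricc}}\label{eq:ricc}
\end{gather}
\item $S$ is closed and normal in $G$, satisfies \eqref{eq:ricc}, and is
maximal among the open subgroupoids $T$ of $\Int_G(G')$ for which $\E_T$
is abelian.
\end{enumerate}
\end{thm}

\begin{remark}\label{rmk:classes}
Suppose that $\go\subset S$. Then the sets $\Ad_S(e)$ partition $\E'$,
and we call them \emph{classes}. The map $\pi$ sends $\Ad_S(e)$ onto
$\Ad_S(\pi(e))$, so $\Omega_S(e)$ is finite exactly when $\pi$ is
injective on $\Ad_S(e)$ and $\Ad_S(\pi(e))$ is finite. Centrality of $\T$
gives $\Ad_S(z\cdot e)=z\cdot\Ad_S(e)$, so $\Omega_S$ is $\T$-invariant.
Finally, $Z_S$ is the set of those $e\in\E'$ that commute with every
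element of $\E_S\cap\E(r(e))$.
\end{remark}

\subsection*{Standing Assumptions}
From here on, $G$, $\E$, $S$, $A$, and $B$ are as in the first two
sentences of Theorem~\ref{thm:main}.

\subsection{The conditional expectation}

The next result and its proof are known; see
\cite[Proposition~4.1]{BNRSW}, \cite[Lemma~3.4]{BEFPR}, and
\cite[Propositions~3.11 and~3.12]{DWZ}.

\begin{prop}\label{prop:exp}
Suppose that $\go\subset S$. A conditional expectation of $A$ onto $B$
exists if and only if $S$ is closed. In that case there is a faithful
one, and $B=\{a\in A:[a]\subset S\}$.
\end{prop}

\begin{proof}
Let $S$ be closed. Then $\Phi(f)=1_{\E_S}f$, the pointwise product, lies
in $C_c(S;\E_S)$ for all $f\in C_c(G;\E)$. By \eqref{eq:reg}, the regular
representation of $S$ at $u$ sends $\Phi(f)$ to the compression of
$\theta_u(f)$ to the functions that vanish off $\E_S$. Hence $\Phi$
extends to a contractive projection of $A$ onto $B$. By Tomiyama's
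theorem \cite[Theorem~1.5.10]{BrOz}, any such projection is a conditional
expectation. By continuity, $\Phi(a)=1_{\E_S}a$ for all $a\in A$. So
$[a]\subset S$ implies $a=\Phi(a)\in B$. If $\Phi(a^*a)=0$, then $a^*a$
vanishes on $\go$, and $a=0$ by \eqref{eq:supp}.

Conversely, let $P$ be a conditional expectation onto $B$, and let $e$ be
in the closure of $\E_S$. Take a monomial $f\in C_c(G;\E)$ with $f(e)=1$.
Given $\sigma\in\E_S\cap\suppo(f)$, choose $\phi\in C_c(r([f]\cap S))$
with $\phi(r(\sigma))=1$. Both $\phi$ and $\phi f$ lie in $C_c(S;\E_S)$,
so $\phi P(f)=P(\phi f)=\phi f$, and therefore $P(f)(\sigma)=f(\sigma)$.
Letting $\sigma$ tend to $e$ gives $P(f)(e)=1$. As $P(f)\in B$, we get
$e\in\E_S$. Thus $\E_S$ is closed, and so is $S$ because $\pi$ is an open
surjection.
\end{proof}

\subsection{The commutant of $B$}

Throughout this subsection we assume that $\go\subset S\subset G'$, and
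nothing more. Our goal is the following.

\begin{prop}\label{prop:comm}
We have $\{a\in A:\suppo(a)\subset Z_S\}\subset B^c$. Equality holds if
and only if $S$ satisfies \eqref{eq:ricc}.
\end{prop}

We begin with the familiar description of $B^c$ by class functions; see
\cite[Lemma~3.7]{DGNRW} and \cite[Lemma~3.19]{DWZ}.

\begin{lemma}\label{lem:class}
An element $a\in A$ lies in $B^c$ if and only if it vanishes off $\E'$ and
is constant on each class.
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, $a$ commutes with $C_c(\go)\subset B$ if and only if
it vanishes off $\E'$. Assume that it does, and let $b\in B$ be a
monomial. Both $ab$ and $ba$ vanish outside the groups $\E(u)$ with
$u\in r([b])$. Given such a $u$ and $\sigma\in\E(u)$ with
$b(\sigma)\neq0$, every element of $\E(u)$ has the form
$e\sigma=\sigma(\sigma\inv e\sigma)$ with $e\in\E(u)$. By
\eqref{eq:mono},
\[
(ab-ba)(e\sigma)=\bigl(a(e)-a(\sigma\inv e\sigma)\bigr)b(\sigma).
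\]
The lemma follows, since by Lemma~\ref{lem:bump} the monomials of $B$ span
a dense subspace and each $\sigma\in\E_S$ occurs for one of them.
\end{proof}

If $T\subset S$ is an open bisection and $g\in G'$ has $r(g)\in r(T)$, we
write $g^T=t\inv gt$, where $t$ is the element of $T$ with range $r(g)$.

\begin{lemma}\label{lem:lsc}
For open bisections $T_1,\dots,T_n\subset S$, the set
\[
D(T_1,\dots,T_n)=\{g\in G':g^{T_1},\dots,g^{T_n}
\text{ are defined and distinct}\}
\]
is open in $G'$. Consequently, $\{g\in G':|\Ad_S(g)|\geq n\}$ is open in
$G'$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Each map $g\mapsto g^{T_k}$ is continuous on an open subset of $G'$, and
$G$ is Hausdorff. This proves the first claim. The second set is the
union of all the sets $D(T_1,\dots,T_n)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[class sums]\label{lem:sum}
Let $X\subset\E'$ be non-empty and open in $\E$, and suppose that
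$\Omega_S$ is finite on $X$. Then some $h\in C_c(G;\E)\cap B^c$ is not
identically zero on $X$.
\end{lemma}

\begin{proof}
The set $Y=\pi(X)$ is open in $G$, and $\Omega_S$ is finite on $\E_Y$ by
$\T$-invariance. By Lemma~\ref{lem:lsc}, $Y$ is the union of the
relatively closed sets $\{g\in Y:|\Ad_S(g)|\leq N\}$, $N\geq1$. As $Y$ is
locally compact and Hausdorff, Baire's theorem gives a non-empty open
$Y_0\subset Y$ on which $|\Ad_S(g)|$ is bounded. Let $n$ be its largest
value on $Y_0$, attained at $g_0$, and write
\[
\Ad_S(g_0)=\{t_1\inv g_0t_1,\dots,t_n\inv g_0t_n\},\qquad t_k\in S.
\]
Lemma~\ref{lem:bump} provides monomials $b_k\in C_c(S;\E_S)$ and open
bisections $T_k\subset S$ containing $t_k$ such that $|b_k|=1$ on
$\E_{T_k}$. The set $V=Y_0\cap D(T_1,\dots,T_n)$ is open in $G$ and
contains $g_0$. Choose a monomial $f\in C_c(V;\E_V)$ with $g_0\in[f]$, and
put
\[
h=\sum_{k=1}^n b_k^*fb_k\in C_c(G;\E).
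\]

By \eqref{eq:supp}, $h$ vanishes outside the groups $\E(u)$ with
$u\in r([f])$. Fix such a $u$. Choose $e\in\E(u)$ with $f(e)\neq0$ and
$\sigma_k\in\E(u)\cap\E_{T_k}$, and put $e_k=\sigma_k\inv e\sigma_k$. Since
$\pi(e)\in V$, the elements $\pi(e_k)=\pi(e)^{T_k}$ are distinct, while
$|\Ad_S(e)|=|\Ad_S(\pi(e))|\leq n$. Hence
\[
\Ad_S(e)=\{e_1,\dots,e_n\}.
\]
Formula \eqref{eq:conj}, applied to the monomial $b_k^*$, gives
\[
(b_k^*fb_k)(\sigma_k\inv x\sigma_k)=f(x)\qquad\text{for all }x\in\E(u).
\]
So on $\E(u)$, the $k$th summand of $h$ equals $zf(e)$ at $z\cdot e_k$ and
vanishes off $\T\cdot e_k$. These $n$ circles are disjoint. Therefore $h$
has the constant value $zf(e)$ on the class
$\Ad_S(z\cdot e)=\{z\cdot e_1,\dots,z\cdot e_n\}$, for each $z\in\T$, and
it vanishes on all other classes in $\E(u)$.

Lemma~\ref{lem:class} now shows that $h\in B^c$. We have also seen that
$h(e)=f(e)$ whenever $f(e)\neq0$. Thus $g_0\in[h]\cap\pi(X)$, and $h$ does
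not vanish on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
If $\suppo(a)\subset Z_S$, then $a$ vanishes off $\E'$ and on each class
with more than one point. So $a\in B^c$ by Lemma~\ref{lem:class}. If
\eqref{eq:ricc} fails, then Lemma~\ref{lem:sum}, applied to the interior
of $\Omega_S\inv(\Z_{>1})$, shows that the inclusion is strict.

Now assume \eqref{eq:ricc}, and let $a\in B^c$ and $a(e)\neq0$. By
Lemma~\ref{lem:class}, $e\in\E'$ and $a$ has the constant value $a(e)$ on
$\Ad_S(e)$. Since $a(z\cdot x)=za(x)$, the map $\pi$ is injective on
$\Ad_S(e)$. Moreover, by \eqref{eq:supp},
\[
|\Ad_S(\pi(e))|\cdot|a(e)|^2\leq(a^*a)(s(e))<\infty .
\]
Thus $\Omega_S(e)=|\Ad_S(\pi(e))|<\infty$ for all $e\in\suppo(a)$. By
Lemma~\ref{lem:lsc}, the set $\{e\in\suppo(a):\Omega_S(e)\geq2\}$ is then
open in $\E$, and by \eqref{eq:ricc} it is empty. Hence
$\suppo(a)\subset Z_S$.
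\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

We show that
(i)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(i).
The way normalizers are handled, and the idea of enlarging $S$ by one
bisection, follow \cite{DWZ}; see in particular Lemmas~3.16 and~3.24
there.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii): The monomials in $C_c(G;\E)$ span a dense subspace
of $A$ by Lemma~\ref{lem:bump}(b).

\smallskip
(ii)$\Rightarrow$(iv): We have $B^c=B$. Let $\sigma\in\E_S$, and take a
monomial $b\in B$ with $b(\sigma)=1$. Since $b$ commutes with
$C_c(S^{(0)})$, formula \eqref{eq:diag} forces $r(\sigma)=s(\sigma)$. Thus
$S\subset G'$. Now \eqref{eq:diag} gives $C_c(\go)\subset B^c=B$, so
$\go\subset S$. By Lemma~\ref{lem:class}, $b=1$ on $\Ad_S(\sigma)$. But
$\sigma$ is the only point of $\E(r(\sigma))$ at which $b$ equals $1$.
Hence $\E_S\subset Z_S$, which says that $\E_S$ is abelian.

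Every element of $B^c=B$ vanishes off $\E_S\subset Z_S$, so
\eqref{eq:ricc} holds by Proposition~\ref{prop:comm}. If $T\supset S$ is an
open subgroupoid with $\E_T$ abelian, then $\E_T\subset Z_S$. The same
proposition gives $C_c(T;\E_T)\subset B^c=B$, and so $T=S$. This proves
that $S$ is maximal.

By Proposition~\ref{prop:exp}, $S$ is closed. To see that it is normal,
let $e\in\E$ and $\sigma\in\E_S\cap\E(s(e))$. The monomials in $N(B)$ are
closed under products and adjoints, so by (ii) their linear span is dense
in $A$. One of them, say $m$, must therefore have $m(e)\neq0$. Take
$b\in B$ with $b(\sigma)=1$. By \eqref{eq:conj}, the element $mbm^*$ of $B$
is non-zero at $e\sigma e\inv$, so $e\sigma e\inv\in\E_S$. Thus
$gSg\inv\subset S$ for every $g\in G$, and $S$ is normal.

\smallskip
(iv)$\Rightarrow$(iii): Only \eqref{eq:max} needs proof. The open
subgroupoid $S\cup\go$ has abelian twist, so $\go\subset S$ by
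maximality. Since $\E_S$ is open and abelian,
$\E_S\subset\Int_\E(Z_S)$. For the reverse inclusion, it is enough to show
that each open bisection $V\subset\pi(\Int_\E(Z_S))$ lies in $S$. Note that
$\E_V\subset Z_S$ by $\T$-invariance. With $V^0=\go$, the set
\[
T=\bigcup_{k\in\Z}V^kS
\]
is open, and $S\cup V\subset T\subset G'$. If $V$ misses $G(u)$, then
$\E_T\cap\E(u)=\E_S(u)$. Otherwise $V\cap G(u)=\{\pi(x)\}$ for some
$x\in Z_S$, and $\E_T\cap\E(u)=\bigcup_kx^k\E_S(u)$. This is an abelian
group, because $x$ commutes with the abelian group $\E_S(u)$. So $T$ is an
open subgroupoid with abelian twist, and maximality gives $V\subset T=S$.

\smallskip
(iii)$\Rightarrow$(i): Condition \eqref{eq:max} implies
$\go\subset S\subset G'$. It also implies that the open set $\suppo(a)$
lies in $Z_S$ if and only if it lies in $\E_S$. Propositions~\ref{prop:comm}
and~\ref{prop:exp} therefore give
\begin{equation}\label{eq:masa}
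B^c=\{a\in A:[a]\subset S\}=B ,
\end{equation}
together with a faithful conditional expectation onto $B$.

Let $m$ be a monomial and $b\in B$. By \eqref{eq:supp}, each element of
$[mbm^*]$ has the form $g_1tg_2\inv$ with $g_1,g_2\in[m]$ and $t\in S$.
Here $s(g_1)=r(t)=s(t)=s(g_2)$, so $g_1=g_2$, and $g_1tg_2\inv\in S$ by
normality. Thus $mbm^*\in B$ by \eqref{eq:masa}. The same applies to
$m^*$, so every monomial lies in $N(B)$. By Lemma~\ref{lem:bump}(b), $N(B)$
generates $A$.
\end{proof}

\section{A Corollary and an Example}\label{sec:cor}

Normality played no part in the arguments about maximality, so they also
yield the criterion of \cite[Proposition~3.14]{DWZ}.

\begin{cor}
If $S$ is clopen, then $B$ is maximal abelian in $A$ if and only if $S$
satisfies \eqref{eq:max} and \eqref{eq:ricc}.
\end{cor}

\begin{proof}
The first two paragraphs of (ii)$\Rightarrow$(iv) use only that $B^c=B$,
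and the proof of \eqref{eq:max} in (iv)$\Rightarrow$(iii) uses only that
$S$ is maximal. Conversely, \eqref{eq:masa} was derived from
\eqref{eq:max}, \eqref{eq:ricc}, and the assumption that $S$ is closed.
\end{proof}

\begin{remark}
An intuitive reading of \eqref{eq:ricc} is requested in
\cite[Question~5.3]{DWZ}. For $\go\subset S\subset G'$,
Proposition~\ref{prop:comm} offers one: the condition says that the
commutant of $B$ contains only the obvious elements, namely those
supported on the centralizer of $\E_S$.
\end{remark}

One might hope to remove the remaining category argument as well. The
following example shows that any proof of Theorem~\ref{thm:main} also
proves Baire's theorem for locally compact Hausdorff spaces.

\begin{example}
Let $M$ be a locally compact Hausdorff space, and let
$M=U_1\supset U_2\supset\cdots$ be dense open subsets. Put
$K=\bigoplus_{k\geq1}\Z/3\Z$. For $u\in M$, let $K_u$ be the sum of those
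summands for which $u\in U_k$. Then
\[
G=\{(u,v,\epsilon)\in M\times(K\rtimes\{\pm1\}):v\in K_u\}
\]
is an open subgroupoid of a trivial bundle of discrete groups. Give it the
trivial twist, so that elements of $A$ are functions on $G$. The
subgroupoid $S=\{\epsilon=1\}$ is clopen, normal, and abelian, and
$\Ad_S(u,v,-1)=\{u\}\times K_u\times\{-1\}$.

Suppose that $a\in B^c$ does not vanish off $S$. By Lemma~\ref{lem:class}
and continuity, there are $\delta>0$ and a non-empty open $W\subset M$
such that $|a(u,v,-1)|\geq\delta$ for all $u\in W$ and $v\in K_u$. Taking
$u\in W\cap U_k$ in \eqref{eq:supp} gives $\|a\|^2\geq3^k\delta^2$ for
every $k$, which is absurd. So $B^c=B$ by Proposition~\ref{prop:exp}, and
statement (i) of Theorem~\ref{thm:main} follows as before, with no appeal
to category. On the other hand, \eqref{eq:ricc} says here that
$\{u:|K_u|<\infty\}$ has empty interior, that is, that $\bigcap_kU_k$ is
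dense in $M$.
\end{example}

\section{An open question}\label{sec:q}

Our argument relies on $G$ being Hausdorff, both in Lemma~\ref{lem:lsc} and
for the continuity of the functions $j_G(a)$.

\begin{question}
Does Proposition~\ref{prop:comm} have an analogue for the essential
\cs-algebra of a twist over a non-Hausdorff \'etale groupoid?
\end{question}

\end{document}
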